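# Fermionic Wasserstein distances of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duvenhage, van Zyl and Zurlo constructed quadratic Wasserstein distances between dynamical systems on $\mathbb Z_2$-graded von Neumann algebras. We extend their main theorem to every order $1\le p\le\infty$ and every abelian grading. The new distances equal theirs at $p=2$ and reduce to the classical $p$-Wasserstein distance in the commutative case. We also prove completeness, weaken the hypotheses under which zero distance implies isomorphism, and replace the constant $2$ in their detailed balance bounds by the optimal constant $\sqrt2$.

## 1. Introduction

### Known results

Duvenhage, van Zyl and Zurlo [DZZ] define three quadratic distances between $\mathbb Z_2$-graded systems, extending the ungraded theory of [D, DSS]. Their main theorem [DZZ, Theorem 6.6] says that two of these are asymmetric pseudometrics, that the third is a pseudometric, and that optimal plans exist. It rests on a bijection between fermionic and ordinary plans [DZZ, Theorem 5.8]. They suggest extending the theory to other gradings.

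Less is known for $p\ne2$, even without a grading.

- The metrics of Biane and Voiculescu [BV] exist for all $p$, but require traces and use only couplings given by joint embeddings.
- The metric of [DMTL] has order 1 and is specific to the Hamming distance.
- Beatty and Stilck França [BF] define distances of all orders from separable couplings, and leave the triangle inequality open.
- Bunth, Pitrik, Titkos and Virosztek [BPTV] define costs of order $p$ for channels. Self-distances need not vanish, and subtracting them can give negative values when $p>2$. Wirth [W] proved the triangle inequality for the corrected distance at $p=2$.
- Gao, Ji and Yu [GJY] show that no fixed linear cost on channel-induced couplings defines a metric on all states.

To my knowledge, no distance of order $p\neq 2$ defined by optimizing over general channels was known to be a metric extending the classical one.

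### Setting

Fix a discrete abelian group $\Gamma$ with compact dual $G$, a bicharacter $\chi:\Gamma\times\Gamma\to\mathbb T$, and $d\ge1$. The fermionic case is $\Gamma=\mathbb Z_2$, $\chi(s,t)=(-1)^{st}$.

A *system* $\mathbf A=(A,\gamma,\alpha,\mu,k)$ consists of:

- a von Neumann algebra $A$ with a pointwise $\sigma$-weakly continuous action $\gamma$ of $G$, called the grading;
- a $\gamma$-invariant faithful normal state $\mu$;
- a family $\alpha$ of equivariant, $\mu$-preserving, unital positive maps on $A$, indexed by a fixed set;
- coordinates $k=(k_1,\dots,k_d)\in A^d$.

A second system is written $\mathbf B=(B,\gamma,\beta,\nu,l)$. Put
$$\|k\|=\Big\|\sum k_i^*k_i\Big\|^{1/2},\qquad \|k\|_\mu=\mu\Big(\sum k_i^*k_i\Big)^{1/2}.$$

A *channel* is an equivariant unital completely positive (u.c.p.) map $E:A\to B$ with $\nu E=\mu$. It is *modular* if it intertwines the modular groups. We write $E^\sigma:B\to A$ for its KMS dual, recalled in §2. As in [DZZ], there are three sets of plans:

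- $T(\mathbf A,\mathbf B)$ consists of the channels with $E\alpha=\beta E$;
- $T_\sigma(\mathbf A,\mathbf B)$ consists of the modular channels in $T$;
- $T_{\sigma\sigma}(\mathbf A,\mathbf B)$ consists of the channels in $T_\sigma$ with $E\alpha^\sigma=\beta^\sigma E$.

Theorem 3 identifies channels $E$ with couplings $\omega_E$ on the $\chi$-twisted tensor product. In §4 we define the cost $c_p(E)$ as a noncommutative $L^p(\omega_E)$-norm of the displacement $k-l$. Set
$$W_p=\inf_{T}c_p,\qquad W_p^\sigma=\inf_{T_\sigma}c_p,\qquad W_p^{\sigma\sigma}=\inf_{T_{\sigma\sigma}}\hat c_p,\qquad\text{where }\ \hat c_p(E)=\max\{c_p(E),c_p(E^\sigma)\}.$$

Call $\mathbf A$ *tame* if each $k_i$ is a finite sum of homogeneous elements and, for some $K$,
$$\sum_i\mu(k_i^*ak_i)\le K^2\mu(a)\qquad(a\ge0).$$
The first condition is automatic for finite $\Gamma$. The second holds if $\mu$ is a trace, if $\dim A<\infty$, or if the $k_i$ are entire for the modular group.

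### New results

**Theorem 1.** *Let $1\le p\le\infty$.*

1. *$W_p$ and $W_p^\sigma$ are asymmetric pseudometrics, and $W_p^{\sigma\sigma}$ is a pseudometric, with values in $[0,\infty]$. All three infima are attained.*
2. *The distances are nondecreasing in $p$. They are finite for $p\le2$, and finite for all $p$ between tame systems.*
3. *For $p=2$, in the fermionic case, they are the three distances of [DZZ].*
4. *If $A,B$ are abelian and trivially graded, $c_p(E)$ is the $L^p(\omega_E)$-norm of the Euclidean length of $k\otimes1-1\otimes l$. For arbitrary $A,B$ with identity dynamics, suppose that each of $k,l$ consists of commuting normal elements fixed by the grading and the modular group. Then all three distances equal the classical $p$-Wasserstein distance between the joint distributions of $k$ and of $l$ on $\mathbb C^d$.*
5. *Suppose that $k$ generates $A$ and $l$ generates $B$. If $W_p^\sigma(\mathbf A,\mathbf B)=0$, the systems are isomorphic. If $\{k_i^*\}=\{k_i\}$, then $W_p(\mathbf A,\mathbf B)=0$ suffices.*
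6. *For each $R$, the class of systems with $\|k\|\le R$ is complete for $W_p^{\sigma\sigma}$. On this class, $(W_2^{\sigma\sigma})^2\le2R\,W_1^{\sigma\sigma}$.*

Parts 1–3 contain [DZZ, Theorem 6.6]. Parts 5 and 6 go beyond [DZZ] even for fermions at $p=2$. Proposition 6.10 there assumes that the coordinates are closed under adjoints, and Proposition 6.9 also assumes zero distance in both directions.

A system is *reversible* if a distinguished member $\theta$ of its dynamics is an involutive $*$-anti-automorphism. Its reverse $\mathbf A^\leftarrow$ has dynamics $\theta\alpha^\sigma\theta$ and is otherwise unchanged. Fermionic detailed balance is the condition $\mathbf A^\leftarrow=\mathbf A$ [DZZ, §7.2].

**Theorem 2.** *If $\mathbf A,\mathbf B$ are reversible and $\mathbf B^\leftarrow=\mathbf B$, then*
$$W_2^\sigma(\mathbf A,\mathbf A^\leftarrow)\le\sqrt2\,W_2^\sigma(\mathbf A,\mathbf B),\qquad W_2^\sigma(\mathbf A^\leftarrow,\mathbf A)\le\sqrt2\,W_2^\sigma(\mathbf B,\mathbf A),$$
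$$W_2^{\sigma\sigma}(\mathbf A,\mathbf A^\leftarrow)\le\sqrt2\,W_2^{\sigma\sigma}(\mathbf A,\mathbf B).$$
*Each constant is optimal. The last inequality holds for every order $p$ with constant $2$.*

The three quadratic bounds appear with constant $2$ in [DZZ, Corollary 7.21].

The main idea is to treat the displacement as a linear functional. This functional obeys a Leibniz rule under composition of channels. Any norm satisfying data processing therefore gives a triangle inequality, and no gluing of couplings is needed.

## 2. Twisted couplings

Each algebra acts on the GNS space of its state, with cyclic and separating vector $\Lambda$ and modular conjugation $J$. Inner products are linear in the second variable.

We use the following facts from [AC]; see also [DZZ, §2 and Remark 6.2]. A unital positive map $E:A\to B$ with $\nu E=\mu$ is normal. It has unital positive, state-preserving duals $E':B'\to A'$ and $E^\sigma:B\to A$, determined by
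$$\langle\Lambda,b'E(a)\Lambda\rangle=\langle\Lambda,E'(b')a\Lambda\rangle,\qquad [E(a),b]_\nu=[a,E^\sigma(b)]_\mu, \tag{1}$$
where $[a,b]=\langle a\Lambda,Jb^*\Lambda\rangle$. Both duals inherit complete positivity and equivariance. One has $(FE)^\sigma=E^\sigma F^\sigma$ and $(E^\sigma)^\sigma=E$. The KMS dual of a state-preserving automorphism or anti-automorphism is its inverse. For a modular channel,
$$\nu(b^*E(a))=\mu(E^\sigma(b)^*a). \tag{2}$$

It follows that each class of plans is closed under composition and contains the identity maps and the maps $\mu(\cdot)1$. Also, $E\mapsto E^\sigma$ maps $T_{\sigma\sigma}(\mathbf A,\mathbf B)$ onto $T_{\sigma\sigma}(\mathbf B,\mathbf A)$.

Let $U_gb\Lambda=\gamma_g(b)\Lambda$. An operator $x$ has *degree* $s\in\Gamma$ if $U_gxU_g^*=g(s)x$ for all $g$. Write $B_s,B'_s$ for the degree-$s$ parts of $B,B'$. Their spans $B_{\rm f},B'_{\rm f}$ are $\sigma$-weakly dense $*$-subalgebras. Put $Z_s=U_{\chi(s,\cdot)}$ and define the *twisted commutant* by the Klein transformation
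$$B^\wr=\bigoplus_s Z_sB'_s.$$

The twisted tensor product $A\odot_\chi B^\wr$ (compare [MRW]) is the $*$-algebra on $B^\wr\odot A_{\rm f}$ with the relation
$$ya=\chi(s,t)\,ay\qquad(y\in Z_sB'_s,\ a\in A_t).$$
In the fermionic case these are the twisted commutant and the Fermi tensor product of [DZZ].

Form the crossed product $(A\otimes_{\max}B')\rtimes\Gamma$, whose unitaries $z_s$ implement $\operatorname{Ad}Z_s\otimes\operatorname{Ad}Z_s$. The map $(Z_sb')a\mapsto z_s(a\otimes b')$ embeds $A\odot_\chi B^\wr$ in it as a $*$-subalgebra. Denote the norm closure by $\mathcal P_{AB}$.

A *twisted coupling* is a state $\omega$ on $A\odot_\chi B^\wr$ which vanishes in nonzero total degree and has marginals $\omega(a)=\mu(a)$ and $\omega(y)=\langle\Lambda,y\Lambda\rangle$.

**Theorem 3.** *The formula $\omega_E(ya)=\langle\Lambda,yE(a)\Lambda\rangle$ defines a bijection from channels onto twisted couplings. Each $\omega_E$ extends to a state on $\mathcal P_{AB}$.*

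*Proof.* Given $E$, let $H_E$ be its Stinespring space, the separated completion of $A\odot H_\nu$. Put $V\xi=1\otimes\xi$ and $\Omega=V\Lambda$. On $H_E$, the algebra $A$ acts normally on the first factor and $B'$ acts on the second. The unitaries $\gamma_g\otimes U_g$ implement the gradings. This gives a representation $\pi$ of the crossed product with
$$V^*\pi(a)V=E(a),\qquad \pi(y)V=Vy\quad(y\in B^\wr).$$
The vector state of $\Omega$ restricts to $\omega_E$, which has the required marginals and invariance.

The space $B^\wr\Lambda=B'_{\rm f}\Lambda$ is dense, so $\omega_E$ determines $E$. It also follows that $\Omega$ is cyclic for $\mathcal P_{AB}$. Thus $(H_E,\pi,\Omega)$ is the GNS representation of $\omega_E$.

Conversely, let $\omega$ be a twisted coupling. Define a functional on $A_{\rm f}\odot B'_{\rm f}$ by
$$\tilde\omega(a\otimes b')=\omega(z_s(a\otimes b'))\qquad(b'\in B'_s).$$
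Let $x=\sum_sx_s$ have total degree $r$, with $x_s\in A_{r-s}\odot B'_s$, and put $\hat x=\sum_s x_sz_s\in A\odot_\chi B^\wr$. Each $x_s^*x_t$ has total degree zero, so it commutes with all $z_u$. Therefore
$$\tilde\omega(x^*x)=\sum_{s,t}\omega(z_{t-s}x_s^*x_t)=\omega(\hat x^*\hat x)\ge0.$$
Different total degrees are orthogonal, so $\tilde\omega$ is a state.

Its GNS representation $(\pi,\Omega)$ is bounded, because $\|a\|^2-a^*a$ has a square root of degree zero for every homogeneous $a$ in $A$ or $B'$. The projection onto $\overline{\pi(A_{\rm f})\Omega}\cong H_\mu$ has central support $1$ in $\pi(A_{\rm f})'$. Hence $\pi|_{A_{\rm f}}$ extends normally to $A$.

The isometry $V:b'\Lambda\mapsto\pi(b')\Omega$ intertwines $B'_{\rm f}$. So $E=V^*\pi(\cdot)V$ is a normal u.c.p. map into $B$, and
$$\langle\Lambda,b'E(a)\Lambda\rangle=\tilde\omega(a\otimes b').$$
This identity gives $\nu E=\mu$, $E(A_s)\subset B_s$ and $\omega_E=\omega$. ∎

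Put $\beta^\wr(Z_sb')=Z_s\beta'(b')$. By (1), $E\alpha=\beta E$ is equivalent to $\omega_E(y\alpha(a))=\omega_E(\beta^\wr(y)a)$. Thus in the fermionic case our three sets of plans are those of [DZZ]; see Corollary 5.11 there.

## 3. $L^p$-norms of functionals

Let $\omega$ be a state on a unital C\*-algebra $\mathcal P$, and let $\psi=(\psi_1,\dots,\psi_d)\in(\mathcal P^*)^d$. For a row $c\in\mathcal P^d$, write $\psi(c)=\sum\psi_i(c_i)$ and $cc^*=\sum c_ic_i^*$.

For $p=1,2,\infty$, let $\|\psi\|_{p,\omega}$ be the least $r$ such that, for all $c\in\mathcal P^d$ and $x\in\mathcal P$,
$$\begin{aligned}
p=1:&\quad |\psi(c)|\le r\,\|cc^*\|^{1/2},\\
p=2:&\quad |\psi(c)|\le r\,\omega(cc^*)^{1/2},\\
p=\infty:&\quad |\psi(cx)|\le r\,\omega(cc^*)^{1/2}\,\omega(x^*x)^{1/2}.
\end{aligned}\tag{3}$$
The norm is $\infty$ if no such $r$ exists. This gives contractively nested Banach spaces $X_\infty\subset X_2\subset X_1$.

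By the Riesz theorem, $\psi\in X_2$ exactly when $\psi_i=\langle\Omega,\pi(\cdot)\zeta_i\rangle$ for vectors $\zeta_i$ in the GNS space of $\omega$. In that case
$$\|\psi\|_{2,\omega}^2=\sum_i\|\zeta_i\|^2,\qquad \|\psi\|_{\infty,\omega}\le r\iff\sum_i\langle\zeta_i,\pi(\cdot)\zeta_i\rangle\le r^2\omega. \tag{4}$$

For the remaining $p$ we interpolate. Take $(p_0,p_1)=(1,2)$ or $(2,\infty)$, and write $1/p=(1-\vartheta)/p_0+\vartheta/p_1$ with $0<\vartheta<1$. Define $\|\psi\|_{p,\omega}$ as the infimum of all $r$ for which there is an $r$-Lipschitz function
$$g:\{0\le\operatorname{Re}z\le1\}\to X_{p_0},$$
analytic in the interior, with
$$g'(\vartheta)=\psi,\qquad \|g(1+it)-g(1+iu)\|_{p_1,\omega}\le r|t-u|\quad(t,u\in\mathbb R). \tag{5}$$
This is Calderón's upper complex method for a nested couple [BL, §4.1]. Since $X_2$ is reflexive, it gives the usual complex interpolation norm of $[X_{p_0},X_{p_1}]_\vartheta$ [BL, Theorem 4.3.1].

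These are versions of the norms of Araki–Masuda [AM] and Kosaki [K]. The use of interpolation to prove data processing follows Beigi [Be].

**Lemma 4.**

(a) *$\|\psi\|_{p,\omega}$ is nondecreasing in $p$.*

(b) *If $\Phi:\mathcal Q\to\mathcal P$ is u.c.p., then $\|\psi\Phi\|_{p,\omega\Phi}\le\|\psi\|_{p,\omega}$.*

(c) *The map $(\psi,\omega)\mapsto\|\psi\|_{p,\omega}$ is jointly weak\* lower semicontinuous.*

(d) *If $\mathcal P$ is abelian and $\psi_i=\omega(\cdot\,f_i)$, then $\|\psi\|_{p,\omega}=\|f\|_{L^p(\omega;\mathbb C^d)}$.*

(e) *If $\omega\ge t\omega_1$ for a state $\omega_1$ and $t>0$, then $\|t\psi\|_{p,\omega}\le t^{1/p}\|\psi\|_{p,\omega_1}$.*

*Proof.* (a) The Lipschitz bound gives $\|\psi\|_{p_0}\le\|\psi\|_p$. The choice $g(z)=z\psi$ gives $\|\psi\|_p\le\|\psi\|_{p_1}$. If $g$ is admissible at $\vartheta$ and $\vartheta'<\vartheta$, put $\lambda=(1-\vartheta)/(1-\vartheta')$. Then $\lambda^{-1}g(1-\lambda+\lambda z)$ is admissible at $\vartheta'$ with the same $r$.

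(b) For $p=1,2$, use the Schwarz inequality $\sum\Phi(c_i)\Phi(c_i)^*\le\Phi(cc^*)$. For $p=\infty$, let $r=\|\psi\|_{\infty,\omega}<\infty$. Cauchy–Schwarz in the Stinespring space of $\pi\Phi$, followed by (4), gives
$$\Big|\sum_i\langle\Omega,\pi\Phi(c_ix)\zeta_i\rangle\Big|^2\le\omega\Phi(cc^*)\sum_i\langle\zeta_i,\pi\Phi(x^*x)\zeta_i\rangle\le r^2\,\omega\Phi(cc^*)\,\omega\Phi(x^*x).$$
For other $p$, replace $g(z)$ by $g(z)\circ\Phi$ in (5).

(c) For $p=1,2,\infty$, each inequality in (3) is a closed condition on $(\psi,\omega)$.

For other $p$, let a net $(\psi_j,\omega_j)$ converge to $(\psi,\omega)$, with $\|\psi_j\|_{p,\omega_j}<r$. Choose $g_j$ as in (5), normalized by $g_j(\vartheta)=0$. These functions are $r$-Lipschitz into $X_1$. By Banach–Alaoglu and Tychonoff, a subnet converges pointwise weak\* to a function $g$. The endpoint cases show that $g$ satisfies both Lipschitz bounds relative to $\omega$.

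For each $c$, the scalar functions $g_j(\cdot)(c)$ converge locally uniformly. So $g(\cdot)(c)$ is analytic, with derivative $\psi(c)$ at $\vartheta$. By (3), these evaluations form a norming family for $X_{p_0}$. Hence $g$ is analytic into $X_{p_0}$ and $g'(\vartheta)=\psi$. Thus $\|\psi\|_{p,\omega}\le r$.

(d) Here $X_2=L^2(\omega;\mathbb C^d)$ and $X_\infty=L^\infty(\omega;\mathbb C^d)$, while $X_1$ is the space of vector measures with the total variation norm. Lebesgue decomposition projects $X_1$ contractively onto $L^1(\omega;\mathbb C^d)$ and fixes $X_2$. Now use the isometric identity $[L^{p_0},L^{p_1}]_\vartheta=L^p$ [BL, Theorem 5.1.2].

(e) This is immediate from (3) for $p=1,2,\infty$, and follows for other $p$ by interpolation. ∎

For orientation, let $\mathcal P=M_n$, let $\omega$ have invertible density $\rho$, and let $\psi_i=\omega(\cdot\,T_i)$. Interpolation of weighted Schatten norms gives
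$$\|\psi\|_{p,\omega}^p=\begin{cases}\operatorname{Tr}\big(\rho^{1/p}\,(\sum_iT_i^*T_i)\,\rho^{1/p}\big)^{p/2},&1\le p\le2,\\[3pt] \operatorname{Tr}\big(\rho^{1/p-1/2}\,(\sum_iT_i\rho T_i^*)\,\rho^{1/p-1/2}\big)^{p/2},&2\le p<\infty.\end{cases}\tag{6}$$
The second expression is the sandwiched Rényi quantity of order $p/2$. The proofs of the theorems do not use (6).

## 4. The cost and its metric properties

For a channel $E$, put $\partial_iE(a)=E(ak_i)-E(a)l_i$. Define its *displacement* $\psi_E$ and its *cost* by
$$\psi_{E,i}(ya)=\langle\Lambda,y\,\partial_iE(a)\Lambda\rangle,\qquad c_p(E)=\|\psi_E\|_{p,\omega_E}.$$
In the representation of Theorem 3,
$$\psi_{E,i}=\langle\Omega,\pi(\cdot)\zeta_i\rangle,\qquad \zeta_i=\pi(k_i)\Omega-Vl_i\Lambda.$$
So $\psi_E$ is bounded on $\mathcal P_{AB}$, and (4) gives
$$\begin{aligned}c_2(E)^2&=\|k\|_\mu^2+\|l\|_\nu^2-2\operatorname{Re}\sum_i\nu(l_i^*E(k_i))\\&=\big(\|k\|_\mu^2-\|E(k)\|_\nu^2\big)+\|E(k)-l\|_\nu^2.\end{aligned}\tag{7}$$
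Both terms in the last line are nonnegative. Note also that $c_p(E)=0$ is equivalent to $\psi_E=0$, so this condition does not depend on $p$.

**Proposition 5.** *For channels $E:\mathbf A\to\mathbf B$ and $F:\mathbf B\to\mathbf C$, there is a decomposition $\psi_{FE}=\psi'+\psi''$ such that, for all $p$,*
$$\|\psi'\|_{p,\omega_{FE}}\le c_p(E),\qquad \|\psi''\|_{p,\omega_{FE}}\le c_p(F).$$
*In particular, $c_p(FE)\le c_p(E)+c_p(F)$.*

*Proof.* The maps $\mathrm{id}\otimes F'$ and $E\otimes\mathrm{id}$ are equivariant and u.c.p. on the maximal tensor products. They therefore extend to u.c.p. maps of the crossed products, which are reduced because $\Gamma$ is amenable [BO, Theorem 3.5.3 and §§4.1–4.2]. Since $E$ and $F'$ preserve degrees, restriction gives u.c.p. maps
$$\Phi_1:\mathcal P_{AC}\to\mathcal P_{AB},\qquad z_s(a\otimes c')\mapsto z_s(a\otimes F'(c')),$$
$$\Phi_2:\mathcal P_{AC}\to\mathcal P_{BC},\qquad z_s(a\otimes c')\mapsto z_s(E(a)\otimes c').$$
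By (1) and $Z_s^*\Lambda=\Lambda$,
$$\omega_E\Phi_1=\omega_{FE}=\omega_F\Phi_2.$$
Adding and subtracting $F(E(a)l_i)$ gives the Leibniz rule
$$\partial_i(FE)=F\circ\partial_iE+\partial_iF\circ E.$$
By (1) again, this says $\psi_{FE}=\psi_E\Phi_1+\psi_F\Phi_2$. Apply Lemma 4(b) to each summand. ∎

**Lemma 6.** *If $E$ is modular, then $c_2(E^\sigma)=c_2(E)$ and $c_2(E)^2\le(\|k\|+\|l\|)\,\hat c_1(E)$.*

*Proof.* The equality follows from (2) and (7).

For a row $a\in A_{\rm f}^d$, we have $|\sum_i\nu(\partial_iE(a_i))|\le c_1(E)\|aa^*\|^{1/2}$. Kaplansky density extends this to $a\in A^d$. Take $a_i=k_i^*$, and argue likewise for $E^\sigma$:
$$\Big|\|k\|_\mu^2-\sum_i\nu(E(k_i)^*l_i)\Big|\le\|k\|\,c_1(E),\qquad \Big|\|l\|_\nu^2-\sum_i\mu(E^\sigma(l_i)^*k_i)\Big|\le\|l\|\,c_1(E^\sigma).$$
By (2) and (7), the two expressions inside the absolute values sum to $c_2(E)^2$. ∎

### Proof of Theorem 1, parts 1–5

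**Part 1.** The identity plan has zero displacement. By Proposition 5, both $c_p$ and $\hat c_p$ are subadditive under composition, which gives the triangle inequalities. The bijection $E\mapsto E^\sigma$ preserves $\hat c_p$, so $W_p^{\sigma\sigma}$ is symmetric.

The u.c.p. maps $A\to B$ form a compact set in the pointwise $\sigma$-weak topology. Each set of plans is nonempty, and it is closed because all maps in its defining relations are normal.

The map $E\mapsto(\psi_E,\omega_E)$ is weak\* continuous: these functionals are uniformly bounded, and their values on each $ya$ depend continuously on $E$. By (1), $E\mapsto E^\sigma$ is continuous too. Lemma 4(c) now shows that $c_p$ and $\hat c_p$ are lower semicontinuous, so they attain their infima.

**Part 2.** Monotonicity and finiteness for $p\le2$ follow from Lemma 4(a) and (7).

Let $\mathbf 0$ be the system on $\mathbb C$ with zero coordinates. By the triangle inequality, it remains to show $W_\infty^{\sigma\sigma}(\mathbf A,\mathbf 0)<\infty$ for tame $\mathbf A$. The plan $\mu:A\to\mathbb C$ has $\zeta_i=k_i\Lambda$, so $c_\infty(\mu)\le K$ by (4).

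Its dual $\mathbb C\to A$ has $\zeta_i=-k_i\Lambda$, and the relevant algebra is the completion of $A^\wr$. For $b\in A_t$ and $y=\sum_s y_s\in A^\wr$, the vectors $y_s\Lambda$ are orthogonal. Hence
$$\|yb\Lambda\|=\Big\|b\sum_s\chi(s,t)y_s\Lambda\Big\|\le\|b\|\,\|y\Lambda\|.$$
Summing over the homogeneous components of the $k_i$ and using (4) gives $c_\infty(\mu^\sigma)<\infty$.

**Part 3.** The first line of (7) is the cost in [DZZ, Definition 6.1]. By Lemma 6, $\hat c_2=c_2$ on $T_{\sigma\sigma}$. The sets of plans were identified in §2.

**Part 4.** In the abelian case, $\mathcal P_{AB}=A\otimes B$ and $\psi_{E,i}=\omega_E\big(\cdot\,(k_i\otimes1-1\otimes l_i)\big)$. Apply Lemma 4(d).

For the second assertion, let $\mathbf A_k$ be the abelian subsystem generated by $k$. Its inclusion in $\mathbf A$ lies in $T_{\sigma\sigma}$ and has zero cost. By Lemma 6, so does its dual. The triangle inequality lets us replace $\mathbf A,\mathbf B$ by $\mathbf A_k,\mathbf B_l$. These are the $L^\infty$-algebras of the two distributions. Their plans are exactly the classical couplings, and $E\mapsto E^\sigma$ exchanges the two variables.

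**Part 5.** Choose an optimal plan $E$. Its vectors $\zeta_i$ vanish, so $\partial_iE(a)\Lambda=V^*\pi(a)\zeta_i=0$ for all $a\in A$. Hence
$$E(k_i)=l_i,\qquad E(k_i^*k_i)=E(k_i)^*E(k_i).$$

We claim that also $E(k_ik_i^*)=E(k_i)E(k_i)^*$. If $k_i^*$ is one of the coordinates, this has just been proved. If $E$ is modular, Lemma 6 gives $c_2(E^\sigma)=0$, so $E^\sigma(l_i)=k_i$. The Schwarz inequality then gives
$$\mu(k_ik_i^*)\ge\nu(l_il_i^*)\ge\mu(k_ik_i^*).$$
So the positive element $E(k_ik_i^*)-l_il_i^*$ has $\nu$-value zero, and it vanishes.

Thus every $k_i$ lies in the multiplicative domain of $E$, and $E$ is a normal $*$-homomorphism. It is injective because $\nu E=\mu$ is faithful. It is surjective because its range is a von Neumann algebra containing $l$. It preserves the grading, dynamics, state and coordinates. ∎

The adjoint condition cannot be dropped for $W_p$. Take the Toeplitz map $E:L^\infty(\mathbb T)\to B(\ell^2(\mathbb N))$, with Haar measure, a faithful diagonal state, $k=z$ and $l=E(z)$. Then $\partial E=0$ and both coordinates generate their algebras, but the algebras are not isomorphic.

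## 5. Completeness

We prove part 6 of Theorem 1. The inequality there follows from Lemma 6.

Let $\mathbf A_n$ be a Cauchy sequence, with states $\mu_n$ and coordinates $k^{(n)}$ satisfying $\|k^{(n)}\|\le R$. It suffices to find a convergent subsequence. So we may assume that there are plans
$$D_n\in T_{\sigma\sigma}(\mathbf A_{n+1},\mathbf A_n),\qquad \hat c_p(D_n)\le4^{-n}.$$
By Lemmas 4(a) and 6, $c_2(D_n)\le\sqrt{2R}\,2^{-n}$. For $m>n$, put $D_{nm}=D_n\cdots D_{m-1}$.

**The algebra.** We use a noncommutative Poisson boundary, as in [I]. On the $\ell^\infty$-direct sum $M=\bigoplus A_n$, the map $P(x)_n=D_n(x_{n+1})$ is normal and u.c.p. Let $S$ be its fixed-point space. A pointwise $\sigma$-weak cluster point $Q$ of the Cesàro means of $P$ is a u.c.p. projection onto $S$.

By the Choi–Effros theorem [CE], $S$ is a C\*-algebra under $x\cdot y=Q(xy)$, with its inherited involution, matrix norms and matrix order. It is $\sigma$-weakly closed in $M$. By Sakai's theorem it is a von Neumann algebra, with the inherited $\sigma$-weak topology.

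The maps $F_n:S\to A_n$, $F_n(x)=x_n$, are normal and u.c.p., and $F_n=D_{nm}F_m$. The state $\mu=\mu_nF_n$ is normal and independent of $n$. It is faithful because every $\mu_n$ is. Moreover,
$$\mu(x^*\cdot y)=\lim_m\mu_m(x_m^*y_m). \tag{8}$$
Indeed, $\mu_m(x_m^*x_m)$ is bounded, and it increases with $m$ by the Schwarz inequality. So the limit exists by polarization, and the definition of $Q$ identifies it.

**The dynamics.** The gradings, dynamics, KMS dual dynamics and modular groups of the $\mathbf A_n$ act coordinatewise on $M$. They are normal and commute with $P$, hence with $Q$. They therefore preserve $S$, and the gradings and modular groups act on $S$ as pointwise $\sigma$-weakly continuous automorphism groups.

Let $\tau_t$ be the coordinatewise modular action. For $\tau$-entire $x$, formula (8) gives $\mu(x\cdot y)=\mu(y\cdot\tau_{-i}(x))$. This is the KMS condition, so $\tau$ is the modular group of $\mu$. Thus each $F_n$ is a modular channel.

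By (2) and (8), $F_m^\sigma F_m(x)\Lambda\to x\Lambda$ weakly. Then (1) gives
$$[x,y]_\mu=\lim_m[x_m,y_m]_{\mu_m}.$$
So the KMS dual of the coordinatewise dynamics is the coordinatewise KMS dual. Hence each $F_n$ lies in $T_{\sigma\sigma}$.

**The coordinates.** By (7) and the Schwarz inequality,
$$\|D_{n,m+1}(k^{(m+1)})-D_{nm}(k^{(m)})\|_{\mu_n}\le c_2(D_m).$$
The bounded sequence $D_{nm}(k^{(m)})$ therefore converges strongly, as $m\to\infty$, to some $\kappa_n\in A_n^d$. Normality gives $D_n(\kappa_{n+1})=\kappa_n$. So $\kappa=(\kappa_n)$ lies in $S^d$, and
$$\|\kappa\|\le R,\qquad \|\kappa_n-k^{(n)}\|_{\mu_n}\to0.$$
This completes the definition of a system $\mathbf S$. By (7) and (8),
$$c_2(F_m)^2=\|\kappa\|_\mu^2-\|\kappa_m\|_{\mu_m}^2+\|\kappa_m-k^{(m)}\|_{\mu_m}^2\longrightarrow0.$$

**Convergence.** Fix $n$ and apply Proposition 5 to $F_n=D_{nm}F_m$. We get $\psi_{F_n}=\psi_m'+\psi_m''$ with
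$$\|\psi_m'\|_{2,\omega_{F_n}}\le c_2(F_m)\to0,\qquad \|\psi_m''\|_{p,\omega_{F_n}}\le\sum_{j\ge n}4^{-j}.$$
Thus $\psi''_m\to\psi_{F_n}$, and Lemma 4(c) gives $c_p(F_n)\le\sum_{j\ge n}4^{-j}$. The same argument applies to $F_n^\sigma=F_m^\sigma D_{nm}^\sigma$, since $c_2(F_m^\sigma)=c_2(F_m)$. Hence $W_p^{\sigma\sigma}(\mathbf S,\mathbf A_n)\to0$. ∎

## 6. Proof of Theorem 2

Let $E\in T_\sigma(\mathbf A,\mathbf B)$, for any two reversible systems. Taking KMS duals gives $E^\sigma\beta^\sigma=\alpha^\sigma E^\sigma$. In particular $E^\sigma\theta_B=\theta_AE^\sigma$, since $\theta^\sigma=\theta$. Therefore
$$E^\sigma\in T_\sigma(\mathbf B^\leftarrow,\mathbf A^\leftarrow). \tag{9}$$
The same holds with $T_{\sigma\sigma}$ in place of $T_\sigma$, because $(\theta\alpha^\sigma\theta)^\sigma=\theta\alpha\theta$.

Now assume $\mathbf B^\leftarrow=\mathbf B$. Then $E^\sigma E$ is a plan from $\mathbf A$ to $\mathbf A^\leftarrow$ of the same class as $E$. Proposition 5 gives $\hat c_p(E^\sigma E)\le2\hat c_p(E)$, which is the bound for general $p$. For $p=2$, (2) and (7) give
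$$c_2(E^\sigma E)^2=2\big(\|k\|_\mu^2-\|E(k)\|_\nu^2\big)\le2c_2(E)^2.$$
This proves the first and third inequalities. By (9) and Lemma 6, $W_2^\sigma(\mathbf A^\leftarrow,\mathbf B)\le W_2^\sigma(\mathbf B,\mathbf A)$. So the second inequality follows by applying the first to $\mathbf A^\leftarrow$.

For optimality, let $A$ be the functions on $\mathbb Z_3$, with the uniform state and trivial grading. Let the dynamics consist of the shift $\alpha$ and $\theta=\mathrm{id}$. Let $k$ be a nontrivial character, and take $\mathbf B=\mathbf 0$. All distances between $\mathbf A$ and $\mathbf 0$ equal $1$.

A plan between $\mathbf A$ and $\mathbf A^\leftarrow$, in either direction, intertwines $\alpha$ with $\alpha^{-1}$. It therefore sends $k$ to a multiple of $\bar k$, which is orthogonal to $k$. By (7), its quadratic cost is $\sqrt2$. ∎

## 7. Matrix algebras and the choice of cost

Fix self-adjoint generators $k_1,\dots,k_d$ of $M_n$, with trivial grading and identity dynamics. By Theorem 1, $\max\{W_p(\mu,\nu),W_p(\nu,\mu)\}$ is a finite metric on the faithful states, for every $p$. It satisfies the same type of estimate as the classical distance on a finite set.

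**Proposition 7.** *On each compact set of faithful states of $M_n$, there is a constant $L$ such that*
$$L^{-1}\|\mu-\nu\|\le W_p(\mu,\nu)\le L\,\|\mu-\nu\|^{1/p}.$$

*Proof.* Suppose all densities in the set are at least $2\varepsilon$, and $\mu\ne\nu$. Put
$$t=\min\{1,\|\mu-\nu\|/\varepsilon\},\qquad \phi=\nu+(\mu-\nu)/t.$$
Then $\phi$ is a state with density at least $\varepsilon$. The channel $E_1=\phi(\cdot)1$ from $\phi$ to $\nu$ factors through $\mathbf 0$. By the proof of part 2 of Theorem 1, $c_\infty(E_1)$ is bounded in terms of $\varepsilon$ and $k$.

The map $E=(1-t)\,\mathrm{id}+tE_1$ is a plan from $\mu$ to $\nu$, with $\psi_E=t\psi_{E_1}$ and $\omega_E\ge t\omega_{E_1}$. Lemma 4(e) gives the upper bound.

For any plan $E$, the definition of $c_1$ gives
$$2\varepsilon\|\partial_iE(a)\|\le\|\rho_\nu^{1/2}\,\partial_iE(a)\,\rho_\nu^{1/2}\|_1\le c_1(E)\|a\|,$$
where $\rho_\nu$ is the density of $\nu$. Finitely many words in the $k_i$ span $M_n$. Induction on word length therefore gives $\|E-\mathrm{id}\|\le Lc_1(E)$. Since $\mu=\nu E$, the lower bound follows. ∎

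Finally, two simpler choices of cost do not satisfy Theorem 1.

**The spectral cost fails for $1\le p<3$, $p\ne2$.** For traces and one self-adjoint coordinate, the cost of [BPTV] is
$$\sum_{x,y}|x-y|^p\,\nu(E(e_x)f_y),$$
where $e_x,f_y$ are the spectral projections of $k,l$. Take $M_2$ with its normalized trace, all inner automorphisms as dynamics, and coordinates
$$k_{s,\varphi}=s1+\begin{pmatrix}\cos\varphi&\sin\varphi\\ \sin\varphi&-\cos\varphi\end{pmatrix}.$$
The plans are the depolarizing maps $a\mapsto ra+(1-r)\operatorname{tr}(a)1$, with $-\frac13\le r\le1$. When the parameters differ by $s\ge0$ and a small angle $\varphi$, the minimal cost is attained at $r=1$ and equals
$$s^p+\sin^2(\varphi/2)\,h(s),\qquad h(s)=\tfrac12\big(|s+2|^p+|s-2|^p\big)-s^p.$$
Suppose its $p$-th root satisfied the triangle inequality. Applying this to $k_{0,0},k_{s,\varphi},k_{2s,2\varphi}$ and letting $\varphi\to0$ would give $h(2s)\le2^{p-2}h(s)$. For $p<2$ this fails at $s=0$. For $2<p<3$ it fails at large $s$, because
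$$h(s)=4\tbinom p2s^{p-2}+16\tbinom p4s^{p-4}+O(s^{p-6})\qquad\text{and}\qquad\tbinom p4<0.$$

**The first formula in (6) fails for $p>2$.** Use that formula, with $T=k\otimes1-1\otimes l^{\mathsf T}$, on the tracial systems $\mathbf 0$, $(M_2,0)$ and $(M_2,e_{11})$. The first two are at distance $0$. The identity coupling of the last two is pure, so their distance is at most $2^{-1/2}$. The first and last are at distance $2^{-1/p}>2^{-1/2}$. This explains the change of interpolation scale at $p=2$.
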